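\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Bounds for Distance Chains in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palsson, Senger and Sheffer asked for the largest number $C_k^d(n)$ of paths with $k$ edges of prescribed lengths among $n$ points of $\R^d$. Frankl and Kupavskii answered this up to a polylogarithmic or $n^\eps$ factor in the plane and for even $k$ in $\R^3$. For odd $k$ in $\R^3$ a polynomial gap remained. We prove that, for every odd $k\ge3$,
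\[
\limsup_{n\to\infty}\frac{\log C_k^3(n)}{\log n}=\max\Big\{\frac{k-1}{2}+\gamma,\ 1+k(\alpha-1)\Big\},
\]
where $\alpha$ is the exponent of the unit distance problem in $\R^3$ and $\gamma$ is the exponent of the point--circle incidence problem. The first term is the larger one for $k\ge67$. In all the other cases we determine $C_k^2(n)$ and $C_k^3(n)$ up to constant factors, in terms of the planar unit distance function when $d=2$ and $k\equiv1\pmod3$. We also show that the largest number of unit distance $k$-cycles in $\R^3$ is $\Theta(n^{k/2})$ for even $k\ge200$ and $\Theta(n^{k/2-1/6})$ for odd $k\ge265$. The proofs turn incidence bounds into operator norm bounds, following the level-set method of Cai, Zeng and Zhang for graphs of bounded hereditary density.
\end{abstract}

\section{Introduction}

Let $u_d(n)$ be the largest number of unit distances among $n$ points of $\R^d$. The problem of estimating $u_2(n)$ and $u_3(n)$ goes back to Erd\H os \cite{E46,E60}. Spencer, Szemer\'edi and Trotter \cite{SST} proved that $u_2(n)=O(n^{4/3})$. The conjecture $u_2(n)=n^{1+o(1)}$ was disproved in 2026 (see \cite{Remarks,Sawin}), and a recent preprint \cite{OpenAI} lowers the exponent $4/3$. In space, Erd\H os \cite{E60} showed that $u_3(n)=\Omega(n^{4/3}\log\log n)$. The bound $O(n^{3/2})$ of \cite{KMSS,Zahl13} was improved by Zahl \cite{Zahl19} to
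\begin{equation}\label{eq:zahl}
u_3(n)=O(n^{295/197+\eps})\qquad\text{for every }\eps>0.
\end{equation}
A related quantity is the largest number $I(n)$ of incidences between $n$ points and $n$ circles in the plane. Inverting an extremal point--line configuration \cite{ST} gives $I(n)=\Omega(n^{4/3})$. The successive upper bounds include $O(n^{7/5})$ \cite{CEGSW}, $O(n^{15/11+\eps})$ \cite{AS} and, very recently, $O(n^{61/45+\eps})$ \cite{Cut}.

Palsson, Senger and Sheffer proposed to count paths in place of single distances.

\begin{problem}[The discrete chain problem \cite{PSS}]\label{prob}
Given positive reals $\delta_1,\ldots,\delta_k$, a \emph{$k$-chain} is a sequence $(x_0,\ldots,x_k)$ of distinct points with $|x_{i-1}-x_i|=\delta_i$ for all $i$. For fixed $k$, determine the order of the largest number $C_k^d(n)$ of $k$-chains in a set of $n$ points of $\R^d$.
\end{problem}

We take the maximum over the $\delta_i$ as well. All lower bounds below hold with $\delta_1=\cdots=\delta_k=1$, so our results also count paths in unit distance graphs. The case $k=1$ is the unit distance problem, and $C_k^d(n)=\Theta(n^{k+1})$ for $d\ge4$. Thus the problem concerns $k\ge2$ and $d\in\{2,3\}$.

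The best previous results are those of Frankl and Kupavskii \cite{FK}. In the plane they determined $C_k^2(n)$ up to a polylogarithmic factor for $k\equiv0,2\pmod 3$, and proved that it lies between $\Omega(n^{(k-1)/3}u_2(n))$ and $O(n^{(k-1)/3+\eps}u_2(n))$ for $k\equiv1\pmod3$. In space they proved $C_k^3(n)\le n^{k/2+1}(\log n)^{O(1)}$, which is nearly sharp for even $k$. For odd $k$ they gave two constructions, with
\[
\Omega\big(n^{(k-1)/2}I(n)\big)\qquad\text{and}\qquad\Omega\big(u_3(n)^k/n^{k-1}\big)
\]
chains. Both fall short of their upper bound by a power of $n$. We show that the better of these two constructions has the right exponent for every odd $k$, and we remove the logarithmic and $n^\eps$ losses in the other cases.

Since $I(n)$ is not known to grow regularly, our upper bound uses the following majorant.

\begin{definition}
Let $I^*(n)=\max_{1\le m\le n}I(m)(n/m)^{4/3}$.
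\end{definition}

Taking $m=1$ shows that $I^*(n)\ge n^{4/3}$. Any bound $I(n)=O(n^c)$ implies $I^*(n)=O(n^c)$, because necessarily $c\ge4/3$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$.
\begin{enumerate}[(1)]
\item If $k$ is odd and $u_3(n)=O(n^p)$, then for every $\eps>0$,
\[
C_k^3(n)=O\big(n^{(k-1)/2}I^*(n)+n^{1+k(p-1)+\eps}\big).
\]
\item If $k$ is even, then $C_k^3(n)=\Theta(n^{k/2+1})$.
\item In the plane,
\[
C_k^2(n)=\begin{cases}\Theta(n^{k/3+1}),&k\equiv0\pmod3,\\ \Theta(n^{(k-1)/3}u_2(n)),&k\equiv1\pmod 3,\\ \Theta(n^{(k+4)/3}),&k\equiv2\pmod3.\end{cases}
\]
\end{enumerate}
\end{theorem}

Our starting point is the solution by Cai, Zeng and Zhang \cite{CZZ} of a problem of Guiduli. They proved that if every vertex set $S$ of an $n$-vertex graph spans $O(|S|^p)$ edges, where $p<3/2$, then the spectral radius is $O(\sqrt n)$. Their proof slices a test vector into level sets, and it shows that the order $\sqrt n$ can only come from star-like subgraphs. By \eqref{eq:zahl}, distance graphs in $\R^3$ satisfy this hypothesis, and part (2) is a direct consequence. For parts (1) and (3) we separate the stars from the rest of the graph and bound the norm of the rest by the following variant of their estimate. Dyadic arguments of this kind also appear in \cite{BN,BL}.

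\begin{theorem}\label{thm:operator}
Let $B$ be the biadjacency matrix of a bipartite graph with maximum degree at most $\Delta$, whose parts $X,Y$ have size at most $n$. Let $K\ge1$, and let $\varphi(s,t)\ge0$ be symmetric and nondecreasing in each variable. Suppose that
\[
e(S,T)\le K\big(|S|+|T|+\varphi(|S|,|T|)\big)\qquad\text{for all }S\subseteq X,\ T\subseteq Y.
\]
Then, with $s$ and $t$ ranging over the powers of two in $[1,n]$ and $C$ an absolute constant,
\[
\|B\|\le CK\Big(\sqrt\Delta+\max_s\sum_t\frac{\varphi(s,t)}{\sqrt{st}}\Big).
\]
\end{theorem}

To state the answer for odd $k$ in closed form, put
\[
\alpha=\limsup_{n\to\infty}\frac{\log u_3(n)}{\log n},\qquad \gamma=\limsup_{n\to\infty}\frac{\log I(n)}{\log n}.
\]

\begin{corollary}\label{cor:odd}
For every odd $k\ge3$,
\[
\limsup_{n\to\infty}\frac{\log C_k^3(n)}{\log n}=\max\Big\{\frac{k-1}2+\gamma,\ 1+k(\alpha-1)\Big\}.
\]
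If $k\ge67$ is odd, then $C_k^3(n)=O(n^{(k-1)/2}I^*(n))$ for all $n$, and $C_k^3(n)=\Theta(n^{(k-1)/2}I(n))$ along an infinite sequence of $n$.
\end{corollary}

In particular, the exponent $k/2+1$ of \cite{FK} drops for every odd $k$. For odd $k\ge67$ the true exponent is at least $k/2+5/6$. It is at most $k/2+19/22$ by \cite{AS}, and at most $k/2+77/90$ by \cite{Cut}.

The method also applies to cycles. Frankl and Woodruff \cite{FW} counted unit distance paths and cycles on the sphere of radius $1/\sqrt2$, and noted that cycles in $\R^2$ and $\R^3$ seem more difficult. For long cycles in $\R^3$ we obtain an answer that involves no unknown function.

\begin{theorem}\label{thm:cycles}
The largest number of $k$-cycles in a unit distance graph on $n$ points of $\R^3$ is $\Theta(n^{k/2})$ for even $k\ge200$, and $\Theta(n^{k/2-1/6})$ for odd $k\ge265$.
\end{theorem}

\section{Notation and preliminaries}

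We write $f\lesssim g$ for $f\le Cg$. The constant may depend on $k$, on the small parameters $\eps$ and $\eta$, on $p$, and on the constant in the bound $u_3(n)=O(n^p)$. It never depends on the $\delta_i$. We write $\|M\|$ for the operator norm, $\|M\|_F$ for the Frobenius norm, and $\1$ for an all-ones vector. Inequalities between matrices or vectors are entrywise. A sphere in $\R^2$ is a circle.

Color an $n$-point set in $\R^d$ uniformly at random with the colors $0,\ldots,k$. A given chain is colored $0,1,\ldots,k$ in order with probability $(k+1)^{-k-1}$. So for the upper bounds it suffices to count chains with $x_i\in P_i$, where the \emph{layers} $P_0,\ldots,P_k$ are disjoint and have at most $n$ points in total. Call $x\in P_{i-1}$ and $y\in P_i$ \emph{adjacent} if $|x-y|=\delta_i$, and let $A_i$ be the corresponding $0$--$1$ matrix on $P_{i-1}\times P_i$. The number to be bounded is
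\[
\1^\T A_1A_2\cdots A_k\1 .
\]
A \emph{walk} is a sequence of adjacent points passing through consecutive layers in a fixed direction. Statements about walks apply to both directions.

For $d\in\{2,3\}$, any $d$ distinct spheres of equal radius in $\R^d$ have at most two common points. For $d=3$ this holds because a circle lies on at most two spheres of a given radius. We therefore have the following form of the K\H ov\'ari--S\'os--Tur\'an bound.

\begin{lemma}\label{lem:kst}
Let $d\in\{2,3\}$. Suppose that in a bipartite graph with parts $X,Y$, any $d$ vertices of $X$ have at most two common neighbors. Then
\[
\sum_{y\in Y}\deg(y)^d\lesssim|X|^d+|Y|,\qquad e(X,Y)\lesssim|X||Y|^{1-1/d}+|Y|.
\]
\end{lemma}

\begin{proof}
We have $\sum_y\binom{\deg y}{d}\le2\binom{|X|}d$ and $\deg(y)^d\lesssim1+\binom{\deg y}d$. This gives the first bound, and H\"older's inequality gives the second.
\end{proof}

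Let $H_j$ consist of the $\lceil n^{1/d}\rceil$ points of $P_j$ with the most neighbors in the two adjacent layers together, or let $H_j=P_j$ if $P_j$ is smaller than this. We call these points \emph{hubs}.

\begin{lemma}\label{lem:hubs}
Let $P'$ be a layer next to $P_j$, and let $h(y)$ be the number of neighbors of $y\in P'$ in $H_j$. Then $\|h\|_1\le\|h\|_2^2\lesssim n$. Every point that is not a hub has $O(n^{1-1/d})$ neighbors.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:kst} with $X=H_j$ and $Y=P'$. Hence the points of $H_j$ have $O(n)$ incident edges in total, and the second assertion follows from the choice of $H_j$.
\end{proof}

A sphere \emph{crosses} a set if it meets the set without containing it. We quote the cutting lemma \cite{CEGSW,CEGS}; see also \cite[Theorem~C]{FK2}.

\begin{lemma}\label{lem:cutting}
Let $d\in\{2,3\}$ and $\eta>0$. Given $s$ spheres in $\R^d$ and $1\le r\le s$, one can partition $\R^d$ into $O(r^{d+\eta})$ cells, each crossed by at most $s/r$ of the spheres.
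\end{lemma}

A standard use of cuttings converts any bound for equally many points and spheres into an unbalanced one.

\begin{lemma}\label{lem:unbalanced}
Let $d\in\{2,3\}$ and $\eta>0$. Consider $t$ points and $s$ spheres in $\R^d$, where $t^{1/d}\le s\le t$ and any $d$ of the spheres have at most two common points. Put
\[
r=(t/s)^{1/(d-1)},\qquad m=\lceil s/r\rceil .
\]
Suppose that any at most $m$ of the points and at most $m$ of the spheres have at most $f$ incidences. Then the total number of incidences is $O\big(r^\eta(r^df+t)\big)$.
\end{lemma}

\begin{proof}
The hypothesis gives $1\le r\le s$, so Lemma~\ref{lem:cutting} applies. Split the points in each cell into as few groups of size at most $m$ as possible. Since $t/m\le r^d$, there are $O(r^{d+\eta})$ groups. Each group has at most $f$ incidences with the spheres crossing its cell.

It remains to count incidences in which the sphere contains the cell. A cell with at least three of the points lies on at most $d-1$ spheres, so these cells contribute $O(t)$. The other cells hold $O(r^{d+\eta})$ points in total. By Lemma~\ref{lem:kst} they contribute $O(sr^{d-1+\eta}+r^{d+\eta})$. This is $O(r^\eta t)$, since $r^d\le sr^{d-1}=t$.
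\end{proof}

Whenever $d=3$, we fix $p$ with $u_3(n)=O(n^p)$. The lower bound of Erd\H os forces $p>4/3$, and by \eqref{eq:zahl} we may assume $p<3/2$. We take $0<\eta<3/2-p$ and put
\[
a=\frac{3-p}2,\qquad b=\frac{3(p-1)}2.
\]
Then $a,b>1/2$, $a+b=p$ and $a+b/3=1$.

\begin{lemma}\label{lem:space}
Let $d=3$, and let $S$ and $T$ be subsets of two consecutive layers, with $s=|S|\le t=|T|$. Then $e(S,T)\lesssim t+t^{a+\eta}s^b$.
\end{lemma}

\begin{proof}
If $s<t^{1/3}$, then Lemma~\ref{lem:kst} gives $e(S,T)\lesssim t$. Otherwise apply Lemma~\ref{lem:unbalanced} to $T$ and the spheres of the relevant radius centered at $S$. Here $r=\sqrt{t/s}$ and $f=u_3(2m)\lesssim(s/r)^p$. Now $r^3(s/r)^p=t^as^b$, $t\le t^as^b$ and $r\le t$, which proves the bound.
\end{proof}

The next lemma describes the first two steps of a walk from a fixed point. This is where point--circle incidences enter.

\begin{lemma}\label{lem:twostep}
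Let $d=3$ and $x\in P_j$. For $z\in P_{j+2}$, let $c(z)$ be the number of walks from $x$ to $z$. Then $c=c'+c''$ with $c',c''\ge0$ and
\[
\|c'\|_1\lesssim n,\qquad\|c''\|_2\lesssim I^*(n)/\sqrt n .
\]
\end{lemma}

\begin{proof}
The neighbors of $x$ in $P_{j+1}$ lie on the sphere $\sigma$ of radius $\delta_{j+1}$ about $x$. Since $z\ne x$, the sphere of radius $\delta_{j+2}$ about $z$ meets $\sigma$ in a circle or in at most one point. Each circle arises from at most two points $z$. List the values of $c$ as $c_1\ge\cdots\ge c_n$, adding zeros if necessary. Stereographic projection from a generic point of $\sigma$ gives
\[
c_1+\cdots+c_s\le s+2I(n,s),
\]
where $I(n,s)$ is the largest number of incidences between $n$ points and $s$ circles in the plane.

Let $c'$ consist of the $\lfloor\sqrt n\rfloor$ largest entries, and let $c''=c-c'$. Two circles share at most two points, so Lemma~\ref{lem:kst} gives $\|c'\|_1\lesssim n$.

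For $\sqrt n<s\le n$, apply Lemma~\ref{lem:unbalanced} in the plane, with $t=n$ and with $1/15$ in place of $\eta$. Then $r=n/s\le\sqrt n$ and $m=\lceil n/r^2\rceil\le n$, so we may take
\[
f=I(m)\le I^*(n)(m/n)^{4/3}\lesssim I^*(n)r^{-8/3}.
\]
Also $n\le I^*(n)r^{-2/3}$, because $I^*(n)\ge n^{4/3}$. Hence
\[
sc_s\le c_1+\cdots+c_s\lesssim r^{1/15}I^*(n)r^{-2/3}=I^*(n)(s/n)^{3/5}.
\]
It follows that $\|c''\|_2^2\lesssim I^*(n)^2n^{-6/5}\sum_{s\le n}s^{-4/5}\lesssim I^*(n)^2/n$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Let $x,y$ be nonnegative unit vectors on $X,Y$, each indexed in nonincreasing order. For a power of two $s\le|X|$, let $S_s$ be the set of indices in $[s,2s)$, and put $\xi_s=\sqrt s\,x_s$. Then $|S_s|\le s$, and $x$ is at most $\xi_s/\sqrt s$ on $S_s$. Moreover $\xi_s^2\le2\sum_{s/2<i\le s}x_i^2$, so $\sum_s\xi_s^2\le2$. Define $T_t$ and $\zeta_t$ from $y$ in the same way.

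The degree bound gives $e(S_s,T_t)\le\Delta\min\{s,t\}$. Combining this with the hypothesis, and writing $\rho=\max\{s/t,t/s\}$, we get
\[
\frac{e(S_s,T_t)}{\sqrt{st}}\le\kappa(s,t):=2K\min\Big\{\sqrt\rho,\frac{\Delta}{\sqrt\rho}\Big\}+K\frac{\varphi(s,t)}{\sqrt{st}}.
\]
Therefore $x^\T By\le\sum_{s,t}\kappa(s,t)\xi_s\zeta_t\le2\|\kappa\|$. The matrix $\kappa$ is symmetric and nonnegative, so its norm is at most its largest row sum. In a fixed row, each value $\rho=1,2,4,\ldots$ occurs at most twice. The terms $\min\{\sqrt\rho,\Delta/\sqrt\rho\}$ decay geometrically on both sides of $\rho=\Delta$, so they sum to $O(\sqrt\Delta)$.
\end{proof}

Let $B_i$ be obtained from $A_i$ by replacing the rows and columns of hubs with zeros.

\begin{corollary}\label{cor:norms}
If $d=3$, then $\|A_i\|\lesssim\sqrt n$ and $\|B_i\|\lesssim n^{p-1+\eta}$. If $d=2$ and $R\le A_i$ is a $0$--$1$ matrix with row and column sums $O(\sqrt n)$, then $\|R\|\lesssim u_2(n)^{1/4}$.
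\end{corollary}

\begin{proof}
For $d=3$, Lemma~\ref{lem:space} allows $\varphi(s,t)=\max\{s,t\}^{a+\eta}\min\{s,t\}^b$. Since $a,b>1/2$, the sum of $\varphi(s,t)/\sqrt{st}$ over all dyadic $s,t\le n$ is $O(n^{p-1+\eta})$. Apply Theorem~\ref{thm:operator} with $\Delta=n$ for $A_i$, and with $\Delta\lesssim n^{2/3}$ for $B_i$, as Lemma~\ref{lem:hubs} permits. The bounds follow because $1/3<p-1+\eta<1/2$.

For $d=2$, put $u=u_2(n)$. We have $e(S,T)\le u$, and $e(S,T)\lesssim(|S||T|)^{2/3}+|S|+|T|$ by \cite{SST,CEGSW}. So we may take $\varphi(s,t)=\min\{u,(st)^{2/3}\}$. With $z=st/u^{3/2}$,
\[
\frac{\varphi(s,t)}{\sqrt{st}}=u^{1/4}\min\{z^{-1/2},z^{1/6}\}.
\]
For fixed $s$, the sum over dyadic $t$ is $O(u^{1/4})$. Finally, $\sqrt\Delta\lesssim n^{1/4}\lesssim u^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Chains containing no hub number
\[
\1^\T B_1\cdots B_k\1\le n\prod_i\|B_i\|\lesssim n^{1+k(p-1+\eta)}.
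\]
This is acceptable once $\eta\le\eps/k$. A chain that contains a hub splits there into a walk of odd length and a walk of even length. We bound the even part for each starting point separately.

\begin{claim}\label{cl:even}
For even $\ell\ge0$, the number of walks of length $\ell$ from any given point, in a given direction, is $O(n^{\ell/2-1}I^*(n))$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:even}]
For $\ell=0$ this holds because $I^*(n)\ge n$. Let $\ell\ge2$, and let the starting point be $x\in P_j$. For $z\in P_{j+2}$, let $w(z)$ be the number of ways to continue from $z$ for $\ell-2$ steps. By induction, $\|w\|_\infty\lesssim n^{\ell/2-2}I^*(n)$. By Corollary~\ref{cor:norms}, $\|w\|_2\lesssim n^{(\ell-2)/2}\sqrt n$. With $c=c'+c''$ as in Lemma~\ref{lem:twostep}, the number of walks is
\[
c^\T w\le\|c'\|_1\|w\|_\infty+\|c''\|_2\|w\|_2\lesssim n^{\ell/2-1}I^*(n).\qedhere
\]
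\end{proof}

Now fix $j$, and count the chains with $x_j\in H_j$. One of $j$ and $k-j$ is an odd number $\ell$. By symmetry, assume $\ell=k-j$. By Lemma~\ref{lem:hubs} and Corollary~\ref{cor:norms}, the total number of walks from $H_j$ to $P_k$ is
\[
\1_{H_j}^\T A_{j+1}\cdots A_k\1\le\|A_{j+1}^\T\1_{H_j}\|_2\prod_{i>j+1}\|A_i\|\cdot\sqrt n\lesssim n^{(\ell+1)/2}.
\]
By Claim~\ref{cl:even}, each of them extends backwards to $P_0$ in $O(n^{(k-\ell)/2-1}I^*(n))$ ways. The product is $O(n^{(k-1)/2}I^*(n))$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Corollary~\ref{cor:norms} gives $\1^\T A_1\cdots A_k\1\le n\prod_i\|A_i\|\lesssim n^{k/2+1}$.

The lower bound is from \cite{PSS}. Place $k/2$ points on a line at unit spacing. Put $\Omega(n)$ points on each circle where the unit spheres about two consecutive ones meet, and on the unit spheres about the first and the last. This gives $\Omega(n^{k/2+1})$ chains.
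\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The three lower bounds are proved in \cite{PSS,FK}. For the upper bounds put $u=u_2(n)$, so that $n\lesssim u\lesssim n^{4/3}$.

We write $A_i=U_i+V_i+R_i$ as follows. An edge $xy$ with $x\in P_{i-1}$ and $y\in P_i$ goes to $U_i$ if $x$ is the only neighbor of $y$ in $H_{i-1}$. Failing that, it goes to $V_i$ if $y$ is the only neighbor of $x$ in $H_i$. All other edges go to $R_i$. Thus each column of $U_i$ and each row of $V_i$ contains at most one $1$.

If a hub lies on an edge of $R_i$, then the other endpoint is adjacent to a second hub of the same layer. Two hubs of a layer have at most two common neighbors in an adjacent layer. So hubs have degree $O(\sqrt n)$ in $R_i$, and by Lemma~\ref{lem:hubs} so do all other points. Corollary~\ref{cor:norms} now gives $\|R_i\|\lesssim u^{1/4}$.

A \emph{word} is a product $W=M_jM_{j+1}\cdots M_{j'}$ with $M_i\in\{U_i,V_i,R_i\}$. Its \emph{weight} is $w(W)=\1^\T W\1$. The empty word is the identity matrix on a layer and has weight at most $n$. The number of chains is a sum of $3^k$ weights of words of length $k$.

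Circles with distinct centers meet in at most two points, so all entries of $A_iA_{i+1}$ are at most $2$. Consequently, if a word $Z$ of length three begins with a letter $V$ or ends with a letter $U$, then all its entries are at most $2$. For such $Z$,
\begin{equation}\label{eq:split}
w(XZY)\le2w(X)w(Y).
\end{equation}
This is a matrix form of a three-step reduction used in \cite{FK}.

Define $\Lambda_0=n$, $\Lambda_1=u$, $\Lambda_2=n\sqrt u$ and $\Lambda_{\ell+3}=n\Lambda_\ell$. Then
\begin{equation}\label{eq:Lambda}
\Lambda_\ell\lesssim\Lambda_{\ell+1},\qquad\sqrt n\,\Lambda_\ell\lesssim\Lambda_{\ell+2},\qquad\Lambda_\ell\Lambda_{\ell'}\lesssim\Lambda_{\ell+\ell'+3}.
\end{equation}
Indeed, it suffices to check these for $\ell,\ell'\in\{0,1,2\}$, where they follow from $n\lesssim u\lesssim n^{4/3}$.

\begin{claim}\label{cl:words}
A word of length $\ell$ that does not end with a letter $U$ has weight $O(\Lambda_\ell)$.
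\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:words}]
First suppose that all letters are $R$. The cases $\ell\le1$ are immediate. For $\ell\ge2$ the weight is $O(nu^{\ell/4})$. This is $O(\Lambda_\ell)$ for $\ell=2,3,4$, and hence for all larger $\ell$, since $u^{3/4}\lesssim n$.

Otherwise we use induction on $\ell$. Let the first letter other than $R$ be the $i$th letter. The induction hypothesis applies to every prefix ending before this letter and to every proper suffix.

Suppose that the $i$th letter is $V$.
\begin{itemize}
\item If $i\le\ell-2$, apply \eqref{eq:split} to the letters $i,i+1,i+2$. The weight is $O(\Lambda_{i-1}\Lambda_{\ell-i-2})$.
\item If $i=\ell-1$, the last letter is $R$ or $V$, so the product of the last two letters has row sums $O(\sqrt n)$. The weight is $O(\sqrt n\,\Lambda_{\ell-2})$.
\item If $i=\ell$, the last letter has row sums at most $1$. The weight is $O(\Lambda_{\ell-1})$.
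\end{itemize}
Suppose that the $i$th letter is $U$.
\begin{itemize}
\item If $i\ge3$, apply \eqref{eq:split} to the letters $i-2,i-1,i$. The weight is $O(\Lambda_{i-3}\Lambda_{\ell-i})$.
\item If $i=2$, the product of the first two letters has column sums $O(\sqrt n)$. The weight is $O(\sqrt n\,\Lambda_{\ell-2})$.
\item If $i=1$, the first letter has column sums at most $1$. The weight is $O(\Lambda_{\ell-1})$.
\end{itemize}
In all six cases, \eqref{eq:Lambda} gives $O(\Lambda_\ell)$.
\end{proof}

Let $w_\ell$ be the largest weight of a word of length $\ell$. Then $w_0\le n$, $w_1\le u$ and $w_2\le2n^2$. If a word of length $\ell\ge3$ ends with $U$, apply \eqref{eq:split} to its last three letters. Together with Claim~\ref{cl:words}, this gives
\[
w_\ell\lesssim\Lambda_\ell+nw_{\ell-3}.
\]
Since $\Lambda_2\lesssim n^2$, induction yields $w_{3q}\lesssim n^{q+1}$, $w_{3q+1}\lesssim n^qu$ and $w_{3q+2}\lesssim n^{q+2}$. These are the three stated bounds.
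\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
For odd $k\ge3$, Frankl and Kupavskii \cite{FK} proved that
\begin{equation}\label{eq:lower}
C_k^3(n)=\Omega\big(\max\{n^{(k-1)/2}I(n),\ u_3(n)^k/n^{k-1}\}\big).
\end{equation}
The second term counts paths in an extremal unit distance graph. For the first, take the construction above for $(k-1)$-chains. On its last sphere place the stereographic image of a small copy of an extremal point--circle configuration. Then add, for each circle, the center of the second unit sphere containing it.

The bound \eqref{eq:lower} gives one inequality for the limit superior. The other follows from Theorem~\ref{thm:main}(1) with $p=\alpha+\eps$, since $I^*(n)=O(n^{\gamma+\eps})$.

We have $1+98k/197<(k-1)/2+4/3$ exactly when $k>197/3$. So for odd $k\ge67$, \eqref{eq:zahl} and $I^*(n)\ge n^{4/3}$ show that the first term in Theorem~\ref{thm:main}(1) dominates.

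Finally, the sequence $I(n)/n^{4/3}$ is bounded below by a positive constant. If it is also bounded above, then $I^*(n)=O(I(n))$ for all $n$. If not, it exceeds all its earlier values infinitely often, and $I^*(n)=I(n)$ at each such $n$. In either case, \eqref{eq:lower} is sharp up to a constant for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We now use $k$ disjoint layers indexed modulo $k$, with all $\delta_i=1$. By random coloring it suffices to bound $\tr(A_1\cdots A_k)$. The earlier estimates involve at most three consecutive layers and remain valid. We use the inequality $|\tr(XMY)|\le\|X\|_F\|M\|\|Y\|_F$.

Consider first the cycles with at most one hub. After rotating the indices, they have no hub outside $P_0$. Since $\|A_i\|_F^2\lesssim n^p$, their number is at most
\[
\tr(A_1B_2\cdots B_{k-1}A_k)\lesssim n^{p+(k-2)(p-1+\eta)}.
\]
By \eqref{eq:zahl}, the exponent can be made arbitrarily close to $(98k+99)/197$. This is less than $k/2$ for $k\ge199$, and less than $k/2-1/6$ for $k\ge264$.

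Let $k$ be even, and let $D$ be the diagonal projection onto $H_0$. By Lemma~\ref{lem:hubs}, both $\|DA_1\|_F^2$ and $\|A_kD\|_F^2$ are $O(n)$. So the number of cycles through $H_0$ is
\[
\tr(DA_1\cdots A_kD)\lesssim n\cdot n^{(k-2)/2}=n^{k/2}.
\]
The same holds for each $H_j$, which proves the upper bound for even $k$. For odd $k$ we need to count walks with both ends fixed.

\begin{claim}\label{cl:odd}
If $\ell<k$ is odd, then the number of walks of length $\ell$ from $x\in P_j$ to $x'\in P_{j+\ell}$ is $O(n^{\ell/2-1/6})$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:odd}]
The case $\ell=1$ is trivial. For $\ell=3$, consider a walk $x,y,z,x'$. The point $y$ lies on the unit sphere $\sigma$ about $x$. The unit sphere about $z$ meets $\sigma$ in a circle, apart from tangencies, which account for at most $n$ walks. Distinct points $z$ give distinct circles.

Every relevant $z$ is at unit distance from $x'$, and three distinct unit spheres share at most two points. Hence any two points of $\sigma\setminus\{x'\}$ lie on at most two of the circles. Project stereographically from $x'$ if $x'\in\sigma$, and from a generic point of $\sigma$ otherwise. We obtain at most $n$ points and at most $n$ lines or circles, with at most two of these curves through any two points of the plane. Such a system has $O(n^{4/3})$ incidences \cite{PS}, as required.

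For $\ell\ge5$, the number of walks is $c^\T M\tilde c$. Here $c=c'+c''$ and $\tilde c=\tilde c'+\tilde c''$ are given by Lemma~\ref{lem:twostep}, applied forwards from $x$ and backwards from $x'$, and $M$ is a product of $\ell-4$ matrices $A_i$. The entries of $M\tilde c$ and $M^\T c$ count walks of length $\ell-2$ with both ends fixed. By induction, Corollary~\ref{cor:norms} and the bound $I^*(n)\lesssim n^{7/5}$,
\begin{align*}
c^\T M\tilde c&\le\|c'\|_1\|M\tilde c\|_\infty+\|M^\T c\|_\infty\|\tilde c'\|_1+\|c''\|_2\|M\|\|\tilde c''\|_2\\
&\lesssim n^{\ell/2-1/6}+n^{9/5}n^{(\ell-4)/2}\lesssim n^{\ell/2-1/6}.\qedhere
\end{align*}
\end{proof}

Let $k$ be odd. Two hubs on a cycle divide it into an arc of even length $\ell\ge2$ and an arc of odd length $k-\ell$. By Lemma~\ref{lem:hubs} and Corollary~\ref{cor:norms}, the number of possible even arcs starting in $H_j$ is
\[
\1_{H_j}^\T A_{j+1}\cdots A_{j+\ell}\1_{H_{j+\ell}}\lesssim\sqrt n\cdot n^{(\ell-2)/2}\cdot\sqrt n=n^{\ell/2}.
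\]
By Claim~\ref{cl:odd}, each closes up in $O(n^{(k-\ell)/2-1/6})$ ways. Summing over $j$ and $\ell$ proves the upper bound for odd $k$.

For the lower bounds, let $q=\lfloor k/2\rfloor$ and take a regular $q$-gon of side $1$. For each side, put $\Omega(n)$ new points on the circle at unit distance from both of its endpoints. If $k$ is even, this gives $\Omega(n^q)$ cycles of length $k$.

If $k$ is odd, treat one side differently. Let its endpoints be $0$ and $v$, with $|v|=1$. For $|y|=1$ and $|z-v|=1$ we have $|z|^2=2z\cdot v$, and hence
\[
|y-z|=1\quad\Longleftrightarrow\quad(y-v)\cdot z=0 .
\]
Every line through the origin that is not orthogonal to $v$ is spanned by some such $y-v$, and also by some such $z$. As in \cite{EHP}, represent a configuration of points and lines with $\Omega(n^{4/3})$ incidences by two families of directions, with incidence corresponding to orthogonality. After a generic rotation, this gives $O(n)$ points $y$ and $z$ with $\Omega(n^{4/3})$ unit distances between them. Discarding those that coincide with a vertex of the polygon loses only $O(n)$ pairs. Thus $0$ and $v$ are joined by $\Omega(n^{4/3})$ paths of length three, and there are $\Omega(n^{q-1+4/3})=\Omega(n^{k/2-1/6})$ cycles of length $k$.
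\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and Corollary~\ref{cor:odd} reduce Problem~\ref{prob} to the functions $u_2$, $u_3$ and $I$, and the lower bounds show that this dependence cannot be avoided. For odd $k$ in $\R^3$, our answer is less precise than in the other cases. We determine the exponent for every such $k$, but the order of magnitude only for $k\ge67$ and along an infinite sequence of $n$. The latter restriction would disappear if $I^*(n)=O(I(n))$.

The thresholds $67$, $200$ and $265$ come from \eqref{eq:zahl}, and sufficiently strong improvements of that bound would lower them. For example, if $u_3(n)=O(n^p)$ with $p<3/2$, then the last assertion of Corollary~\ref{cor:odd} holds for all odd $k>1/(9-6p)$. Short cycles in $\R^3$ and cycles in the plane are not settled here.

\begin{thebibliography}{99}

\bibitem{Remarks} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, Remarks on the disproof of the unit distance conjecture, arXiv:2605.20695.

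\bibitem{AS} B. Aronov and M. Sharir, Cutting circles into pseudo-segments and improved bounds for incidences, \emph{Discrete Comput. Geom.} 28 (2002), 475--490.

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} 26 (2006), 495--519.

\bibitem{BN} B. Bollob\'as and V. Nikiforov, Hermitian matrices and graphs: singular values and discrepancy, \emph{Discrete Math.} 285 (2004), 17--32.

\bibitem{CZZ} D. Cai, J. Zeng and X.-D. Zhang, Sharp bounds for Guiduli-type hereditary spectral problems, arXiv:2606.08913.

\bibitem{CEGS} B. Chazelle, H. Edelsbrunner, L. Guibas and M. Sharir, A singly exponential stratification scheme for real semi-algebraic varieties and its applications, \emph{Theoret. Comput. Sci.} 84 (1991), 77--105.

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, \emph{Discrete Comput. Geom.} 5 (1990), 99--160.

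\bibitem{Cut} \emph{Cutting circles and parabolas into fewer pseudosegments}, preprint, arXiv:2612.08300.

\bibitem{E46} P. Erd\H os, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} 53 (1946), 248--250.

\bibitem{E60} P. Erd\H os, On sets of distances of $n$ points in Euclidean space, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960), 165--169.

\bibitem{EHP} P. Erd\H os, D. Hickerson and J. Pach, A problem of Leo Moser about repeated distances on the sphere, \emph{Amer. Math. Monthly} 96 (1989), 569--575.

\bibitem{FK} N. Frankl and A. Kupavskii, Almost sharp bounds on the number of discrete chains in the plane, \emph{Combinatorica} 42 (2022); arXiv:1912.00224.

\bibitem{FK2} N. Frankl and A. Kupavskii, On the Erd\H os--Purdy problem and the Zarankiewitz problem for semialgebraic graphs, arXiv:2112.10245.

\bibitem{FW} N. Frankl and D. Woodruff, On some non-rigid unit distance patterns, arXiv:2202.02919.

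\bibitem{KMSS} H. Kaplan, J. Matou\v sek, Z. Safernov\'a and M. Sharir, Unit distances in three dimensions, \emph{Combin. Probab. Comput.} 21 (2012), 597--610.

\bibitem{OpenAI} OpenAI, A power saving for planar unit distances, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PS} J. Pach and M. Sharir, On the number of incidences between points and curves, \emph{Combin. Probab. Comput.} 7 (1998), 121--127.

\bibitem{PSS} E. A. Palsson, S. Senger and A. Sheffer, On the number of discrete chains, \emph{Proc. Amer. Math. Soc.} 149 (2021); arXiv:1902.08259.

\bibitem{Sawin} W. Sawin, An explicit lower bound for the unit distance problem, arXiv:2605.20579.

\bibitem{SST} J. Spencer, E. Szemer\'edi and W. T. Trotter, Unit distances in the Euclidean plane, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 293--303.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, \emph{Combinatorica} 3 (1983), 381--392.

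\bibitem{Zahl13} J. Zahl, An improved bound on the number of point-surface incidences in three dimensions, \emph{Contrib. Discrete Math.} 8 (2013), 100--121.

\bibitem{Zahl19} J. Zahl, Breaking the $3/2$ barrier for unit distances in three dimensions, \emph{Int. Math. Res. Not.} (2019), 6235--6284; corrected version at arXiv:1706.05118.

\end{thebibliography}
\end{document}
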